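\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\MM{\mathcal M}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\step[2]{\medskip\noindent{\bf Step #1.} {\it #2}}

\title{A short construction of the moduli of stable foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spicer, Svaldi and Velazquez proved that stable foliated surfaces form a Deligne--Mumford stack, that it is of finite type once the index and the adjoint volume are fixed, and that normal stable surfaces have stable limits. We give a shorter proof. It does not quote the Minimal Model Program for foliations or the theory of generalised pairs. The few flips that are needed are read off from the weights of a vector field, and they also show that stability is open.
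\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Foliations on surfaces were classified birationally by Brunella, McQuillan and Mendes, see \cite{Bru15}. Spicer, Svaldi and Velazquez \cite{SSV} added a moduli theory, modelled on that of stable surfaces. Our purpose is to give a shorter proof of their two main theorems. The definitions are recalled in Section \ref{s_prelim}.

\begin{theorem}[= Theorem \ref{t_main}]\label{i_main}
The stack $\MM^{2,1}$ of stable foliated surfaces is a separated Deligne--Mumford stack, locally of finite type over $\CC$. Over discrete valuation rings essentially of finite type over $\CC$, the valuative criterion of properness holds whenever the generic fibre is normal.
\end{theorem}

\begin{theorem}[= Theorem \ref{t_finite}]\label{i_finite}
For all $N\in\mathbb Z_{>0}$ and $v>0$, the substack $\MM^{2,1}_{N,v}$ of surfaces of index $N$ and adjoint volume $v$ is a Deligne--Mumford stack of finite type. It has a coarse moduli space, which is a separated algebraic space of finite type.
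\end{theorem}

The proof in \cite{SSV} draws on three large theories: reduction of singularities of vector fields on threefolds \cite{MP13}, the Minimal Model Program (MMP) for rank one foliations on threefolds \cite{McQ05,CS25}, and generalised pairs. We quote nothing from the last two. We use the first once, to construct limits. The construction of the stack and Theorem \ref{i_finite} do not depend on it.

\subsection{Deformations of singularities}
A vector field fails to be log canonical exactly at the zeros where its linear part is nilpotent \cite[I.ii.4]{MP13}. Equivalently, the semisimple part of its Jordan decomposition vanishes. The semisimple part is again a derivation, so adjunction to a fibre and its converse take a few lines, in any dimension (Lemma \ref{l_finite}). This replaces the resolutions and blow-up computations of \cite[\S4]{SSV}.

\subsection{The Minimal Model Program}
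In a semistable family of surfaces, a flipping curve lies on a component of a fibre, where the Camacho--Sad formula describes it. On the base of the flipping contraction we then find a vector field with non-negative integer weights. The flipping algebra is the Rees algebra of its weight filtration, so it is finitely generated. The flow of the foliation shows that the new model is semistable again.

The shape of the negative curves goes back to McQuillan \cite{McQ05}. The vector field on the base is an idea of Cascini and Spicer \cite{CS25}, who use it to produce invariant divisors and reduce to a log flip. Termination by counting singular points also comes from these works. Reading finite generation directly from the weights, and transporting charts by the flow, is what makes Section \ref{s_mmp} short.

\subsection{Boundedness}
Proposition \ref{p_dcc} is a special case of results of Filipazzi \cite{Fil18} and Birkar \cite{Bir21}; see \cite{CZ26} for related results on adjoint foliated surfaces. We prove it directly. As in \cite{Ale94,HMX13}, we pass to a bounded model and study toroidal valuations. For a reduced boundary the problem then becomes a property of monomial ideals in two variables.

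\subsection{Structure of the proof}
The outline is that of \cite{SSV}. Sections \ref{s_bound}--\ref{s_sep} treat boundedness, singularities and separatedness. Section \ref{s_mmp} constructs minimal models, which give the openness of stability in Section \ref{s_rep} and stable limits in Sections \ref{s_red} and \ref{s_proper}. Section \ref{s_stack} concludes. Lemma \ref{l_polar}, Theorem \ref{t_sep}, and Step 1 and the computation at a double curve in Theorem \ref{t_limit} follow arguments of \cite{SSV}. We prove them here, and no result of \cite{SSV} is assumed. Appendix \ref{s_app} states the results we quote beyond textbook ones.

\section{Preliminaries}\label{s_prelim}

Schemes are Noetherian and over $\CC$. Conditions on fibres refer to geometric fibres. Over a base of finite type we argue with closed points. This suffices, since a geometric generic fibre is abstractly isomorphic to a very general closed one.

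\subsection{Distributions and their singularities}
A rank one \emph{distribution} $\FF$ on a normal variety $Y$ is a subsheaf $\OO_Y(-L)\partial\subset T_Y$, not necessarily saturated. Here $\partial\ne0$ is a rational vector field and $L=K_\FF$ is a Weil divisor. If $L$ is $\QQ$-Cartier and $E$ is a prime divisor on or over $Y$, put
\[
\alpha(E,\FF)=-\ord_EL-\min_{g\in\CC(Y)^*}\ord_E(\partial g/g).
\]
For a generator of the saturated foliation along $E$, the minimum is $0$ if the generator is tangent to $E$, and $-1$ otherwise. So $\alpha$ is the usual foliated log discrepancy $a(E,\FF)+\varepsilon(E)$. The distribution is \emph{log canonical} (lc) if $\alpha\ge0$ for all exceptional $E$. When $\partial$ and $L$ are pulled back to a finite cover, $\alpha$ is multiplied by the ramification index. A distribution on a deminormal surface is \emph{semi-log canonical} (slc) if its pull-back to the normalisation is lc.

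A subvariety is \emph{invariant} if a local generator of $\FF$ preserves its ideal. This includes subvarieties on which the generator vanishes. A derivation lifts to the normalisation, and it preserves the minimal primes of each ideal that it preserves \cite{Sei66,Sei67}. Hence $\alpha(E,\FF)\le0$ for invariant prime divisors $E\subset Y$. If $L$ is Cartier, the same holds for the divisors of a normalised blow-up which lie over its centre, provided the centre is invariant.

We also use the following consequence of Chevalley's lemma and Zariski's subspace theorem. If a closed point $x$ of a normal variety lies in the centre of $E$, then for each $j$
\begin{equation}\label{e_chev}
\{g\in\OO_x:\ord_Eg\ge k\}\subset\mm_x^j\qquad\text{for }k\gg0.
\end{equation}

\subsection{The moduli functor}
A \emph{family} $(X,\Delta,\FF)\to T$ consists of:
\begin{itemize}
\item a flat proper morphism $X\to T$ with deminormal fibres of pure dimension two;
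\item a relative Mumford divisor $\Delta$, flat over $T$, whose fibres are reduced curves or empty;
\item a flat family $\OO_X(L)$ of divisorial sheaves and a map $\phi\colon\Omega^1_{X/T}\to\OO_X(L)$, surjective at the generic points of all fibres.
\end{itemize}
Here $L=K_\FF$. Following \cite[\S2]{SSV}, the family is \emph{stable} if:
\begin{enumerate}
\item[(S1)] $K_{X/T}+\Delta$ is $\QQ$-Cartier and the fibres $(X_t,\Delta_t)$ are slc;
\item[(S2)] $L$ is $\QQ$-Cartier;
\item[(S3)] all $\OO_X(jL+k(K_{X/T}+\Delta))$ are flat families of divisorial sheaves;
\item[(S4)] every $\FF_t$ is slc;
\item[(S5)] $\Delta$ is invariant;
\item[(S6)] $L+\epsilon(K_{X/T}+\Delta)$ is ample over $T$ for all small $\epsilon>0$.
\end{enumerate}
To spell out (S5), let $\Delta^\circ\subset\Delta$ be the open set where $X$ and $\Delta$ are smooth over $T$ and $L$ is Cartier. Applying $\phi\circ d$ to local equations of $\Delta$ gives a section $\sigma$ of $\OO_{\Delta^\circ}(L+\Delta)$, and we ask that $\sigma=0$.

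Stable families form $\MM^{2,1}$. Those with $NL$ Cartier and $\vol(K_{X_t}+\Delta_t+5NL_t)=v$ for all $t$ form $\MM^{2,1}_{N,v}$.

\begin{remark}
Double curves are always invariant, so (S5) is the well-formedness condition of \cite{SSV}. There it is phrased fibre by fibre. The two versions agree over reduced bases, and when $\Delta=0$. In general one must put a scheme structure on this condition, because it is closed but not open: think of a line in the plane. We use the natural one.

If a decomposition $\Delta=\sum D_i$ is to be remembered, take one Hilbert scheme for each $D_i$ in Section \ref{s_rep}. Nothing else changes.
\end{remark}

Under (S2) and (S3), a local trivialisation of a multiple of $L$ defines a \emph{cyclic cover} $V$ of an open subset of $X$. It is flat over $T$ with $S_2$ fibres, commutes with base change, and is quasi-\'etale on fibres. On $V$ the map $\phi$ becomes a vector field $\partial$ that kills $\OO_T$.

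\begin{lemma}\label{l_polar}
Assume (S1) and that $NL$ is Cartier. Then (S6) holds if and only if $L$ is nef and $H=K_{X/T}+\Delta+5NL$ is ample over $T$. In that case $H-NL$ is nef over $T$.
\end{lemma}

\begin{proof}
The ``if'' part is clear. Assume (S6), so that $L$ is nef, and work on the normalisation of a fibre. Each $(K+\Delta)$-negative extremal ray contains a curve $C$ with $(K+\Delta)\cdot C\ge-4$. By (S6), $NL\cdot C\ge1$. Hence $H-NL$ is nef. Finally $H$ lies strictly between $H-NL$ and the ample divisor $K+\Delta+cL$, $c\gg0$.
\end{proof}

\section{Boundedness}\label{s_bound}

Let $\mathfrak S$ be the set of triples $(X,\Delta,M)$ as follows. The pair $(X,\Delta)$ is an irreducible projective lc surface with $\Delta$ reduced, $M\not\equiv0$ is a nef Cartier divisor, $H=K_X+\Delta+5M$ is ample, and $H-M$ is nef. We omit pull-backs from the notation.

\begin{lemma}\label{l_model}
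Members of $\mathfrak S$ have $H^2\ge1$. If $H^2\le v$, there are a smooth projective surface $Z$ birational to $X$ and a reduced snc divisor $\Sigma\subset Z$ such that:
\begin{enumerate}
\item each curve on $Z$ outside $\Sigma$ is the transform of a curve on $X$ outside $\Delta$;
\item on a common resolution, $M$ is the pull-back of a divisor on $Z$;
\item the number of components of $\Sigma$, and all intersection numbers among them, $K_Z$ and $M$, are bounded in terms of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $H\cdot M$ is a positive integer, so $H^2\ge H\cdot M\ge1$. Let $\pi\colon Y\to X$ be a log resolution. A curve $C\subset Y$ through a very general point has $C^2\ge0$. If $M\cdot C>0$ then $H\cdot C\ge1$. If $M\cdot C=0$, then $C$ is proportional to $M$ by the Hodge index theorem. It therefore misses the exceptional curves, and $H\cdot C$ is a positive integer.

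By Theorem \ref{a_bound}(1), $H$ has Seshadri constant at least $1/2$ at very general points. So $9H-2E_1-2E_2$ is nef and big on the blow-up of two such points. By Kawamata--Viehweg vanishing, $|K_Y+\lceil9H\rceil|$ is birational.

After further blow-ups the moving part $P$ of this system is free. As $K_X+9H=10H-\Delta-5M$, the negativity lemma shows that $10H-P$ is pseudo-effective. This bounds $P^2$ and $M\cdot P\le H\cdot P$. Let $B$ be the sum of $\pi_*^{-1}\Delta$ and the exceptional curves. The divisor $K_Y+B+5M-H$ is effective and exceptional, so $\vol(K_Y+B+10P)\le101^2v$. Theorem \ref{a_bound}(2) now bounds $B\cdot P$.

Thus the images of $Y$ and $B$ under $|P|$ have bounded degree. They have log resolutions $(Z,\Sigma)$ in a bounded family, where $\Sigma$ consists of the curves that are contracted or map into the image of $B$. This gives (1).

Assume that $Y$ dominates $Z$, and let $M_Z$ be the push-forward of $M$, which is nef. If $A$ is the polarisation of the bounded family, then $cP-A$ is pseudo-effective for a bounded $c$. So $M_Z\cdot A$ is bounded, and (3) follows, using the Hodge index theorem for $M_Z^2$. Finally $M_Z^2-M^2=\sum m_j^2$, where the integers $m_j\ge0$ are the multiplicities of $M$ at the centres of the blow-ups making up $Y\to Z$. Since $M$ is nef, points infinitely near a point with $m_j=0$ also have multiplicity $0$. Blow up the boundedly many points with $m_j>0$ and add the exceptional curves to $\Sigma$. This gives (2) and keeps (1) and (3).
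\end{proof}

\begin{proposition}\label{p_dcc}
The numbers $H^2$, for members of $\mathfrak S$, satisfy the descending chain condition. If $H^2$ is fixed, the Cartier index of $K_X+\Delta$ is bounded.
\end{proposition}

\begin{proof}
Let $a(E)\ge0$ be the log discrepancy of $E$ for $(X,\Delta)$, and let $d$ be the least common denominator of all the $a(E)$. Then $d(K_X+\Delta)$ is Cartier. Indeed, at a rational singularity a numerically trivial line bundle descends from the resolution. At the other singular points $K_X$ is Cartier and $\Delta=0$ \cite[Theorem 4.7]{KM98}.

So take a sequence in $\mathfrak S$ with $H_i^2$ non-increasing. It suffices to find $i<j$ with $H_i^2=H_j^2$ and $d_i=d_j$.

\step1{The divisor $H$ lives on a toroidal blow-up of $(Z,\Sigma)$.}

Let $\pi\colon Y\to X$ be a resolution dominating $Z$. Factor $Y\to Z$ as $Y\xrightarrow{h}Z'\to Z$, where $(Z',\Sigma')$ is obtained by blowing up nodes of the boundary and $h$ is an isomorphism over the nodes of $\Sigma'$. Write $h^*h_*H=K_Y+B'+5M$. The pair $(Z',\Sigma')$ is canonical away from the nodes, so the $h$-exceptional coefficients of $B'$ are $\le0$. Thus $\pi_*(h^*h_*H-H)\le0$. Since $h_*H$ is nef, the negativity lemma gives $h^*h_*H\le H$. The opposite inequality holds because $H$ is nef. Hence $Z'\to X$ is a morphism, and on $Z'$
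\[
H=K_{Z'}+\Sigma'+5M-D,\qquad D=\sum_{E\subset\Sigma'}a(E)E.
\]
At a node of $\Sigma$ the monomial valuations with integer weights are indexed by $\mathbb N^2$. We regard $a$ as a homogeneous function on $\mathbb N^2$. It is concave, because $-D$ is nef over $Z$. Being non-negative, it is non-decreasing. So $I=\{w:a(w)\ge1\}$ is the set of exponents of a monomial ideal.

\step2{We compare two members of the sequence.}

After passing to a subsequence, we can identify the components and nodes of all the $\Sigma_i$ so that the numbers in Lemma \ref{l_model}(3) agree. We can also assume that the components with $a_i\ge1$ are the same for all $i$. By Theorem \ref{a_bound}(3) there are $i<j$ with $I_j\subset I_i$ at every node.

Choose $Z_i'$ and $Z_j'$ by the same sequence of blow-ups. On $Z'_j$ put $H'=K+\Sigma'+5M-D_i$. Then $H'^2=H_i^2$, and $H'$ is non-negative on the components of $\Sigma'$. Write
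\[
G=H_j-H'=D_i-D_j=G^+-G^-,
\]
with $G^\pm\ge0$ having no common component. If $H_j\cdot E>0$, then $E$ is a curve on $X_j$, so $a_j(E)\in\{0,1\}$ and $a_i(E)\ge a_j(E)$. Therefore $G^-$ is exceptional over $X_j$. Since $-(G^-)^2\le G\cdot G^-=-H'\cdot G^-\le0$, we get $G^-=0$.

Now $0\ge H_j^2-H_i^2=H_j\cdot G+H'\cdot G$, and both terms on the right are non-negative. So $G$ is exceptional over $X_j$ and $G^2=0$. Hence $G=0$, which gives $H_i^2=H_j^2$ and $d_i=d_j$.
\end{proof}

\begin{theorem}\label{t_bound}
There is $n=n(N,v)$ with the following property. For every member of $\MM^{2,1}_{N,v}(\CC)$, the divisor $nH=n(K_X+\Delta+5NL)$ is Cartier and very ample. In these embeddings the schemes $X$ and $\Delta$ and the sheaves $\OO_X(L)$ form bounded families.
\end{theorem}

\begin{proof}
Let $\nu\colon\bar X\to X$ be the normalisation, $\bar D$ the conductor, and $\bar\Delta=\nu_*^{-1}\Delta+\bar D$. Let $\tau$ be the gluing involution on the normalisation $D^\nu$ of $\bar D$.

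\step1{We bound the index on $\bar X$.}

Since $\bar\Delta$ is invariant, contraction with the vector field embeds $\OO(K_{\bar X}+\bar\Delta-L)$ in $\Omega^{[1]}_{\bar X}(\log\bar\Delta)$. If $L\equiv0$ on a component, this divisor is ample there, contrary to Theorem \ref{a_bound}(4). By Lemma \ref{l_polar}, each component of $(\bar X,\bar\Delta,NL)$ is then in $\mathfrak S$. Their volumes are at least $1$, lie in a DCC set and add up to $v$, so they take finitely many values. Hence $d(K_{\bar X}+\bar\Delta)$ is Cartier for some $d=d(N,v)$.

\step2{We bound $X$ and $\Delta$.}

We claim that $2d(K_X+\Delta)$ is Cartier at each $x\in X$; this is Koll\'ar's gluing argument. By \cite[Proposition 5.8]{Kol13}, a section of $\OO(2d(K_{\bar X}+\bar\Delta))$ descends to $X$ if its Poincar\'e residue on $D^\nu$ is $\tau$-invariant.

The restriction of this line bundle to $D^\nu$ is the square of a $\tau$-equivariant one. So near the points over $x$ it has a $\tau$-invariant generator, and we may ask for residue $1$ at the points where the different has coefficient $1$. The curve $\bar D$ is nodal, and the points over its nodes are of this kind. The generator therefore descends to $\bar D$. Any extension to $\bar X$ descends to a generator of $\OO(2d(K_X+\Delta))$ at $x$.

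Theorem \ref{a_bound}(5), applied to $2dH$, now provides $n$. On each component of $\bar X$ the genus formula gives $(K_{\bar X}+nH)\cdot nH\ge-2$, which bounds $\bar\Delta\cdot H$. So $X$ and $\Delta$ are reduced and equidimensional of bounded degree, hence bounded. After stratifying, so are $\bar X$ and $\bar D$.

\step3{We bound $\OO_X(L)$.}

Let $\bar{\mathcal L}$ be its reflexive pull-back to $\bar X$. As $\Omega^1_X(2)$ is globally generated, $\bar{\mathcal L}(2)$ has a section which is non-zero on each component. Its divisor has bounded degree, because $L\cdot H\le H^2$. So $\bar{\mathcal L}$ is bounded.

Let $\Lambda$ be the line bundle on $D^\nu$ formed by the rational sections of $\bar{\mathcal L}|_{D^\nu}$ whose $N$-th power is a regular section of $\OO(NL)|_{D^\nu}$. It is $\tau$-equivariant, and on each component its degree is at most that of $L$, which is bounded. Being $S_2$, the sheaf $\OO_X(L)$ is the kernel of the map $s\mapsto s|_{D^\nu}-\tau^*(s|_{D^\nu})$ from $\nu_*\bar{\mathcal L}$ to the push-forward of $\Lambda$. The image is a pure quotient of the restriction of $\nu_*\bar{\mathcal L}$ to the double curve, with Euler characteristic at most $h^0(\Lambda)$. These quotients are bounded by Theorem \ref{a_bound}(6), and hence so are the kernels.
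\end{proof}

\section{Log canonical singularities in families}\label{s_sing}

Let $\partial$ be a vector field on a variety. A closed point $x$ is a \emph{zero} if $\partial(\OO_x)\subset\mm_x$. It is \emph{nilpotent} if in addition $\partial$ acts nilpotently on $\mm_x/\mm_x^2$. The next lemma is essentially \cite[I.ii.4 and I.ii.6]{MP13}. We include a proof because $\partial$ may vanish on divisors.

\begin{lemma}\label{l_nilp}
Let $\partial\ne0$ generate a distribution $\FF$ on a normal variety of dimension at least two. The nilpotent points form a closed set. It is empty if and only if $\FF$ is lc, and then $\alpha(E,\FF)\ge0$ for all $E$, exceptional or not.
\end{lemma}

\begin{proof}
If $\alpha(E,\FF)<0$, then $\partial$ raises $\ord_E$. By \eqref{e_chev}, every closed point of the centre of $E$ is nilpotent. It remains to show that a subvariety $W$ with a dense set of nilpotent points is such a centre. This includes the case where $W$ is a single point.

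Let $(\OO,\mm)$ be the local ring at the generic point of $W$. Then $\partial\OO\subset\mm$ and $\partial$ is nilpotent on $\mm/\mm^2$. Choose generators $x_1,\dots,x_r$ of $\mm$ with $\partial x_i\in(x_{i+1},\dots,x_r)+\mm^2$. Give $x_i$ the weight $r+i$, and let $J_k$ be generated by the monomials of weight $\ge k$. Then $\partial J_k\subset J_{k+1}$. So $u^{-1}\partial$ is a derivation of $\bigoplus_{k\in\mathbb Z}J_ku^{-k}$ that kills $u$. It lifts to the normalisation and preserves each component of $\{u=0\}$. Hence $\partial$ raises the corresponding Rees valuations, which are divisorial with centre $W$.
\end{proof}

\begin{lemma}\label{l_finite}
Let $V'\to V$ be a finite morphism of varieties, compatible with vector fields $\partial$ on both. Suppose $V'$ is normal, and let $x'\in V'$ lie over $x$.
\begin{enumerate}
\item $x'$ is a zero if and only if $x$ is. If $x$ is nilpotent, so is $x'$.
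\item Suppose $V$ is normal, and the image of $V'$ is either $V$ or a component of $\{t=0\}$ for a function $t\neq0$ with $\partial t=0$. If $x'$ is nilpotent, so is $x$.
\end{enumerate}
The same holds for analytic germs.
\end{lemma}

\begin{proof}
If $x'$ is a zero, so is $x$. If $x$ is a zero, then $\mm_x\OO_{x'}$ is invariant, and so is its radical.

At a zero, the semisimple parts of $\partial$ on the rings $\OO/\mm^k$ define a derivation $\partial_s$ of the completion. It is compatible with $\hat\OO_x\to\hat\OO_{x'}$, and its eigenfunctions generate the maximal ideal. The point is nilpotent exactly when $\partial_s=0$. The domain $\hat\OO_{x'}$ is integral over the image of $\hat\OO_x$, so a derivation that kills this image vanishes. This proves (1).

In (2), $\partial_s$ maps $\hat\OO_x$ into the kernel $\mathfrak p$ of $\hat\OO_x\to\hat\OO_{x'}$. In the first case $\mathfrak p=0$. In the second, the localisation at $\mathfrak p$ is a discrete valuation ring whose maximal ideal contains $t$ and all values of $\partial_s$. Let $\partial_sg=\lambda g$ with $g\ne0$. Some $u=g^a/t^b$ with $a>0$ is a unit of this ring. As $\partial_su=a\lambda u$, we get $\lambda=0$.
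\end{proof}

\begin{theorem}\label{t_slc}
Let $(X,\Delta,\FF)\to T$ satisfy (S2) and (S3), with $T$ of finite type. Then the set of $t$ with $\FF_t$ slc is open. If it is all of $T$ and $T$ is integral, the pull-back of $\FF$ to the normalisation of $X$ is lc.
\end{theorem}

\begin{proof}
First let $T$ be integral. Let $\bar V$ run through the normalisations of the cyclic covers $V$. By Lemmas \ref{l_nilp} and \ref{l_finite}, the images of their nilpotent points form a closed subset of $X$. Its image $T'\subset T$ is closed.

Let $y\in\bar V_t$ be nilpotent in $\bar V$. A component of $\bar V_t$ through $y$ has dimension two, so it is finite over a component of $V_t$. By Lemma \ref{l_finite}(1) its normalisation has a nilpotent point. By (2), so does the normalisation of $V_t$. Thus $\FF_t$ is not slc for $t\in T'$. This proves the second assertion.

For general $t$, the fibre $\bar V_t$ is the normalisation of $V_t$. Its nilpotent points are nilpotent in $\bar V$, since $\partial$ kills $\mm_t$. So if the non-slc fibres are dense, then $T'=T$ and no fibre is slc. For arbitrary $T$, apply this to the components of the closure of the non-slc locus.
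\end{proof}

\section{Separatedness and automorphisms}\label{s_sep}

\begin{theorem}\label{t_sep}
Let $(X_i,\Delta_i,\FF_i)$, $i=1,2$, be stable families over a smooth curve $T\ni0$. Any isomorphism between them over $T\setminus0$ extends uniquely over $T$.
\end{theorem}

\begin{proof}
Let $T$ be affine, and choose $m,n$ so that both $A_i=n(K_{X_i/T}+\Delta_i+mL_i)$ are Cartier and ample. Let $E$ be a component of $X_{2,0}$, viewed as a divisor over the normalisation $\bar X_1$.

The pair $(\bar X_1,\bar\Delta_1+\bar X_{1,0})$ is lc by Theorem \ref{a_kollar}(1). So $E$ has discrepancy $\ge0$ for $(\bar X_1,\bar\Delta_1)$. By Theorem \ref{t_slc} and the invariance of $E$,
\[
\alpha(E,\FF_1)\ge0\ge\alpha(E,\FF_2).
\]
This says that $\ord_EL_1\le\ord_EL_2$. Hence every section of $kA_1$ is regular along $E$ as a section of $kA_2$. It is then regular on $X_2$, which is $S_2$.

By symmetry the section rings agree, so $X_1\cong X_2$. The divisors $\Delta_i$ correspond by flatness. The distributions correspond because $\OO(L_i)$ is $S_2$ and equals the image of $\phi_i$ at the generic points of $X_{i,0}$.
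\end{proof}

\begin{corollary}\label{c_aut}
A stable foliated surface has finitely many automorphisms.
\end{corollary}

\begin{proof}
They form a linear algebraic group, since they preserve a polarisation. This group is proper by Theorem \ref{t_sep}.
\end{proof}

\section{Minimal models of semistable families}\label{s_mmp}

Let $T$ be a smooth curve with generic point $\eta$.

\begin{definition}
A \emph{semistable model} $(Y,B,\GG)$ consists of a normal threefold $Y$, projective over $T$ with connected fibres, an lc distribution $\GG$ tangent to the fibres, and a reduced invariant horizontal divisor $B$. We require a \emph{chart} at every point of $Y$. This is a quasi-\'etale cover of the analytic germ by $(\CC^3,0)$, on which a parameter of $T$ is $x_1\cdots x_k$. Each component of $B$ or of the fibre that contains the point must pull back to a single coordinate hyperplane.
\end{definition}

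Charts are universal quasi-\'etale covers, hence Galois. So $Y$ is $\QQ$-factorial, and is the coarse space of a smooth Deligne--Mumford stack $\mathcal Y$. Script letters denote reduced preimages in $\mathcal Y$, and degrees are computed on coarse curves. The pairs $(Y,B+Y_t)$ are lc. For a component $S$ of $B+Y_t$, the stack $\mathcal S$ is smooth and $(Y,S)$ is plt.

The divisor $L=K_\GG$ is Cartier on $\mathcal Y$. On a chart, $\GG$ has a generator $\partial$. By Lemmas \ref{l_nilp} and \ref{l_finite} it has no nilpotent points, and neither has its restriction to a component of a fibre. The zeros of these generators define a closed set $\Sing\GG\subset Y$.

\begin{theorem}\label{t_mmp}
Let $(Y,B,\GG)$ be a semistable model. Let $\pi\colon Y_\eta\to X_\eta$ be a birational morphism to a normal projective surface, whose exceptional curves lie in $B$. Suppose that $L_\eta=\pi^*L_X+\Theta$, with $L_X$ nef and $\Theta\ge0$ exceptional. Then finitely many steps of the following kinds lead to a semistable model on which $L$ is nef over $T$ and $\Theta=0$:
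\begin{enumerate}
\item[(a)] the contraction of an extremal ray spanned by a $\pi$-exceptional curve;
\item[(b)] the contraction of a component of a reducible fibre;
\item[(c)] a flip, which removes an isolated point of $\Sing\GG$.
\end{enumerate}
At each step, every new chart is isomorphic over $T$ to an old one.
\end{theorem}

\subsection{Negative curves}
Let $C$ be a curve in a fibre with $L\cdot C<0$. Then $C\not\subset\Sing\GG$. Otherwise a coefficient of the characteristic polynomial of the linear part of $\partial$ would be a non-zero section of a positive multiple of $L|_{\mathcal C}$.

Suppose $C$ is invariant. Let $\mathcal C'$ be the normalisation of $\mathcal C$, with coarse space $C'$ of genus $\gamma$. For $x\in C'$ choose a branch over $x$ on a chart, with parameter $s$. Let $r_x$ be its ramification index over $C'$, and put $\mu_x=\ord_s\partial s$. Since $\partial$ is a section of $T_{\mathcal C'}\otimes\OO(L)$,
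\begin{equation}\label{e_deg}
L\cdot C=\deg K_{\mathcal C'}+\sum_x\frac{\mu_x}{r_x}=2\gamma-2+\sum_x\Bigl(1+\frac{\mu_x-1}{r_x}\Bigr).
\end{equation}
Let $S\supset C$ be a component of the fibre, and $D$ an invariant divisor on $\mathcal S$ with local equations $g$. The forms $(\partial g/g)\,ds/\partial s$ define a meromorphic connection on $\OO(-D)|_{\mathcal C'}$. The residue theorem gives the Camacho--Sad formula
\begin{equation}\label{e_cs}
D\cdot C=\sum_x\frac1{r_x}\operatorname{Res}_x\Bigl(\frac{\partial g}{g}\,\frac{ds}{\partial s}\Bigr).
\end{equation}

\begin{lemma}\label{l_curves}
Let $H$ be nef and big on each component of a fibre. Suppose that the \emph{null curves}, those with $H\cdot C=0$, lie on one $L$-negative ray. Then they are disjoint, and each of them satisfies:
\begin{enumerate}
\item $\mathcal C$ is smooth, and its normal bundle is an extension of line bundles of degree $\le0$;
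\item $L|_{\mathcal C}=K_{\mathcal C}+p$, where $p$ is the only zero of $\partial$ on $\mathcal C$;
\item $-L|_{\mathcal C}$ has a section whose only zero is a simple one, at a point $q\ne p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\supset C$ be a component of the fibre. The null curves in $S$ have a negative definite intersection matrix. If $g$ is a local equation of $\mathcal C\subset\mathcal S$, then $\partial g$ defines a section of $(L+\mathcal C)|_{\mathcal C}$. This has negative degree, so $C$ is invariant.

By \eqref{e_cs} with $D=\mathcal C$, some $\mu_p$ is positive. By \eqref{e_deg}, $\gamma=0$, the point $p$ is unique, and $r_x=1$ outside $p$ and at most one other point $q$. If there is no such point, choose any $q\neq p$.

Write $\partial s=\lambda s+\cdots$ at $p$, and let $e$ be the multiplicity of the branch. The equivariant surjection $\mm/\mm^2\to(s^e)/(s^{e+1})$ shows that $e\lambda$ is an eigenvalue of $\partial|_{\mathcal S}$ at $p$.

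Suppose $\lambda=0$. The other eigenvalue is non-zero, so the trace is a non-zero invariant vector in the fibre of $L$. We may thus choose $\partial$ invariant under the group of the chart. Then $r_p$ divides $\mu_p-1>0$, and \eqref{e_deg} gives $L\cdot C\ge0$, a contradiction. So $\mu_p=1$, and we scale $\partial$ to get $\lambda=1$.

By \eqref{e_cs}, $(\partial g/g)(p)$ is negative. The leading term of $g$ shows that it is a combination of the two eigenvalues with coefficients in $\mathbb N$. Hence the second eigenvalue is negative. Such a singular point has exactly two separatrices, which are smooth and transversal \cite[Chapter 1]{Bru15}. So the eigenvalues are $1$ and $-b<0$.

Suppose the second separatrix lies over a null curve $C_1$. If $C_1\ne C$, put $D=\mathcal C+b\,\mathcal C_1$. If $C_1=C$, the group of the chart exchanges the separatrices, because $p$ is unique. Then $b=1$, and we put $D=\mathcal C$. In both cases \eqref{e_cs} gives $D\cdot C=D\cdot C_1=0$, contradicting negative definiteness. Invariant branches meet only at zeros. So $\mathcal C$ is smooth and meets no other null curve in $S$.

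This gives (2). A vector field on $C\cong\mathbb P^1$ with zeros $p$ and $q$ lifts to a section of $T_{\mathcal C}(-p)$ as in (3).

Finally $S\cdot C\le0$. Indeed, if $C$ lies in a second component $S'$, this number is the degree of the normal bundle of $\mathcal C$ in $\mathcal S'$. If not, it equals $-(Y_t-S)\cdot C$. This proves (1). It also shows that $S$ is non-positive on the ray, so every null curve that meets $S$ lies in $S$. Disjointness follows.
\end{proof}

\subsection{Flips}

\begin{proposition}\label{p_flip}
Let $H$ be a Cartier divisor on $Y$ which is ample on $Y_\eta$ and satisfies the hypotheses of Lemma \ref{l_curves} on every fibre. Then $H$ is semi-ample over $T$. If $f\colon Y\to Z$ is the resulting small contraction, the algebra $\bigoplus_{k\ge0}f_*\OO_Y(kL)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $C$ be a null curve and $\mathcal I$ the ideal of $\mathcal C$. For $j\le1$, the sheaf $\mathcal I^k/\mathcal I^{k+1}(jL)$ is filtered by line bundles of degree at least $L\cdot C>\deg K_{\mathcal C}$. By Serre duality,
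\begin{equation}\label{e_van}
H^1(\mathcal C,\mathcal I^k/\mathcal I^{k+1}(jL))=0\qquad(k\ge0,\ j\le1).
\end{equation}
Push-forward to $Y$ is exact. So every subscheme of $Y$ supported on $C$ has $H^1(\OO)=0$, and $H$ is trivial on it.

\step1{The contraction exists.}

This is Artin's argument \cite{Art62}. By Fujita vanishing, choose an ample $A$ on $Y_t$ such that $A+P$ is free and has no $H^1$, for every nef Cartier divisor $P$. As $Y_t$ is reduced and $H$ is big on each component, $kH|_{Y_t}\sim A+D$ for some $k$ and some effective Cartier divisor $D$.

The divisor $H$ is ample on the non-null components of $D$. On the rest of $D$ it is trivial and has no $H^1$. Hence for $l\gg0$ the line bundle $\OO(lH)$ is free and has no $H^1$, first on $D$ and then on $Y_t$. By cohomology and base change it is free near $Y_t$.

\step2{We construct a vector field on $Z$.}

Shrink $Z$ around $z=f(C)$. By \eqref{e_van} and the theorem on formal functions, $R^1f_*\OO_Y(L)=0$, and the section in Lemma \ref{l_curves}(3) lifts to a section $\xi$ of $\OO_Y(-L)$. Its divisor $G\sim-L$ meets $C$ only at $q$. On the chart at $q$ it is smooth and transversal to $\mathcal C$. After shrinking, $G$ is prime.

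Through $\OO_Y(-L)\subset T_Y$, the section $\xi$ is a vector field $\delta$. On the chart at $q$ we have $\delta=w\partial$, where $w$ is an equation of $G$ and $\partial w$ is a unit. The eigenvalue $(\delta w/w)|_G$ does not depend on $w$, so it is an invertible function on $G$. It lifts to a unit on $Z$, because $R^1f_*\OO_Y(-G)=0$. Divide $\delta$ by this unit.

Now $\delta$ is a derivation of the local ring $(\OO,\mm)$ of $z$. For the ideals $I_k=\{g\in\OO:\ord_Gg\ge k\}$ it satisfies
\[
(\delta-k)I_k\subset I_{k+1}\qquad(k\ge0).
\]

\step3{The algebra $\bigoplus I_ku^k\cong\bigoplus f_*\OO_Y(kL)_z$ is finitely generated.}

We have $\delta\OO\subset I_1\subset\mm$, so $\delta$ acts on each $\OO/\mm^j$. By \eqref{e_chev}, the $I_k$ induce a finite filtration of this ring. Hence $\delta$ is diagonalisable on it, with eigenvalues in $\mathbb N$, and the image of $I_k$ is the sum of the eigenspaces with eigenvalue $\ge k$.

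In the limit we find generators $x_1,\dots,x_r$ of $\hat\mm$ with $\delta x_i=d_ix_i$. Then $I_k\hat\OO$ is generated by the monomials of weight $\ge k$. So $\bigoplus I_k\hat\OO u^k$ is generated over $\hat\OO$ by the elements $x_iu^j$ with $1\le j\le d_i$. Finite generation descends to $\OO$ by faithful flatness.
\end{proof}

\subsection{Proof of Theorem \ref{t_mmp}}
Suppose $L$ is not nef. Exposed rays are dense among extremal rays (Straszewicz). So there is a nef $\mathbb R$-divisor $H$ that vanishes on exactly one ray $R\subset\overline{NE}(Y/T)$, with $L\cdot R<0$. After scaling, $H-L$ is ample. In particular $H$ is big on $Y_\eta$.

\step1{Suppose $H$ is not ample on $Y_\eta$, or not big on some component $S$ of a fibre. Then $R$ has a divisorial contraction.}

In the first case a general fibre contains a curve $\ell$ with $H\cdot\ell=0$. It is $L$-negative, so it comes from a component of $\Theta$. Let $S$ be the corresponding component of $B$.

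In the second case choose a nef class $D\not\equiv0$ on $S$ with $H\cdot D=0$. Then $L\cdot D<0$. The divisor $L|_S$ is the sum of an effective divisor and the canonical class of the foliation induced on $S$. By Theorem \ref{a_bb}, the general leaf closes up to a curve $\ell$ with $H\cdot\ell=0$.

In both cases $\ell$ is invariant, spans $R$, and is the general member of a pencil covering $S$. Resolving the base points of the pencil on the smooth stack $\mathcal S$ shows that $K_{\mathcal S}\cdot\ell$ is at most the canonical degree of the normalised orbifold curve. By \eqref{e_deg},
\[
(K_Y+S)\cdot\ell\le L\cdot\ell<0.
\]
The classical contraction theorem gives $f\colon Y\to Y^+$. It is birational, since $H$ is big on $Y_\eta$, and it contracts $S$. This is a step of kind (a) or (b). Put $W^+=f(S)$.

\step2{Otherwise $R$ has a flip.}

Now there are finitely many null curves. There is at least one, since $H$ is not ample. Thus $R^\perp$ is a rational subspace. On each component of the finitely many fibres where $H$ is not ample, write $H$ as the sum of an ample and an effective divisor. This shows that a nearby rational class in $R^\perp$ is still nef and big on these components, with the same null curves.

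So Proposition \ref{p_flip} applies. Put $Y^+=\operatorname{Proj}_Z\bigoplus f_*\OO_Y(kL)$. It is small over $Z$, and the transform $L^+$ of $L$ is $\QQ$-Cartier and ample over $Z$ \cite[Lemma 6.2]{KM98}. Let $W^+\subset Y^+$ be the preimage of the images of the null curves.

\step3{The model $Y^+$ is semistable, and $\GG^+$ has no zeros on $W^+$.}

By the negativity lemma, $\alpha(E,\GG^+)\ge\alpha(E,\GG)\ge0$ for all $E$. The first inequality is strict when the centre of $E$ lies in $W^+$.

Let $V$ be a local index one cover for $L^+$, with vector field $\partial$. The preimage $W_V$ of $W^+$ contains no invariant subvariety, since blowing one up would give a divisor with $\alpha\le0$. In particular it contains no zero. Nor does it contain the local orbit of a point $y\in W_V$, since the Zariski closure of an orbit is invariant.

The flow of $\partial$ therefore identifies the germ $(V,y)$ with a germ $(V,y')$, where $y'\notin W_V$. It preserves the map to $T$, and the preimage of each component of the fibre and of $B^+$. The germ $(V,y')$ is a quasi-\'etale cover of a germ of $Y$, so it is covered by a chart of $Y$. This gives a chart of $Y^+$ at the image of $y$.

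\step4{The process stops.}

The hypothesis on the generic fibre persists. Steps (a) and (b) lower the Picard number, and flips preserve it. In a flip, $\Sing\GG^+$ is closed and misses $W^+$. It follows that the zero $p$ on each flipping curve is an isolated point of $\Sing\GG$. So flips lower the number of isolated zeros. The process thus ends with $L$ nef, and then $\Theta=0$ by the negativity lemma. \qed

\section{Representability of stability}\label{s_rep}

\begin{proposition}\label{p_nef}
Let $(X,\Delta,\FF)\to T$ be a projective family satisfying (S1)--(S4), with $T$ of finite type. Then the set of $t$ with $L_t$ nef is open.
\end{proposition}

\begin{proof}
Suppose $T$ is integral and one fibre is nef. Then the very general fibre is nef. It suffices to show that all fibres over a dense open set are nef, for then no component of the closure of the non-nef locus contains a nef point. We may shrink $T$ and pass to finite covers.

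Take a component of the normalisation of the geometric generic fibre. Apply Theorem \ref{a_res} to a log resolution, with boundary the exceptional curves and the curves along which $\FF$ vanishes. Spreading out, we get $\pi\colon Y\to X$ with $Y\to T$ smooth and with irreducible fibres. We also get a relatively snc exceptional divisor $B$, and a distribution $\GG$ which is lc on each fibre and leaves $B$ invariant. The components $E$ of $B$ have $\alpha(E,\GG)=0\le\alpha(E,\FF)$, and along other divisors $\GG$ and $\FF$ agree. So $K_\GG=\pi^*L+\Theta$ with $\Theta\ge0$ supported on $B$.

Given $t\in T$, pull back to a smooth connected curve through $t$ and a nef point. Run the program of Theorem \ref{t_mmp}. The fibres stay irreducible, so (b) does not occur. The charts stay smooth over the curve. On them $\partial$ is a section of a rank two bundle on a threefold, so it has no isolated zeros, and (c) does not occur. The morphism $\pi$ factors through the steps (a). On the final model $\pi^*L=K_\GG$ is nef. Hence $L_t$ is nef.
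\end{proof}

Let $\mathcal U_{N,n}\subset\MM^{2,1}$ consist of the families with $NL$ and $n(K_{X/T}+\Delta)$ Cartier. By (S1)--(S3) these are open and cover $\MM^{2,1}$.

Let $\mathcal P$ be the stack of tuples $(X,\mathcal A,\Delta,\mathcal L,\phi)$. Here $X\to T$ is flat and proper, $\mathcal A$ is a relatively ample line bundle, $\Delta$ is a flat closed subscheme, $\mathcal L$ is a flat coherent sheaf, and $\phi\colon\Omega^1_{X/T}\to\mathcal L$ is any homomorphism. It is built from the stack of polarised schemes, a Hilbert scheme, a stack of coherent sheaves and a Hom scheme. So it is algebraic and locally of finite type, with separated diagonal of finite type \cite{Stacks}. By Lemma \ref{l_polar}, setting $\mathcal A=\OO(nH)$ defines a map $\mathcal U_{N,n}\to\mathcal P$.

\begin{theorem}\label{t_rep}
The map $\mathcal U_{N,n}\to\mathcal P$ is representable, separated and of finite type.
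\end{theorem}

\begin{proof}
Take $T\to\mathcal P$ with $T$ of finite type, and impose the conditions in turn.

Being a family is an open condition. Indeed, the following are open: deminormality and pure dimension of $X_t$; reducedness and pure dimension of $\Delta_t$; the $S_2$ property of $\mathcal L_t$; finiteness of $\Delta_t\cap\Sing X_t$ and of the locus where $\mathcal L_t$ is not invertible; and generic surjectivity of $\phi_t$.

The two Cartier conditions together with (S3) are represented by a locally closed partial decomposition, by Theorem \ref{a_kollar}(3). The choice of an isomorphism $\mathcal A\cong\OO(nH)$ is represented by an affine morphism of finite type. Then (S1), (S4) and (S6) are successively open, by Theorem \ref{a_kollar}(4), Theorem \ref{t_slc}, and Proposition \ref{p_nef} with Lemma \ref{l_polar}.

It remains to impose (S5). \'Etale locally on $T$, choose a hypersurface section $P$ of $\Delta$ which lies in $\Delta^\circ$ and is finite and \'etale over $T$. It meets every component of every $\Delta_t$. So, after any base change, $\sigma$ vanishes if and only if it vanishes on all infinitesimal neighbourhoods of $P$ in $\Delta^\circ$. These are finite and flat over $T$, so this defines a closed subscheme.
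\end{proof}

\section{Semistable reduction}\label{s_red}

\begin{theorem}\label{t_red}
Let $T\ni0$ be a smooth curve, and let $(X_\eta,\Delta_\eta,\FF_\eta)$ be stable, with $X_\eta$ normal and geometrically irreducible. After a finite base change and shrinking $T$ around a point over $0$, there are a semistable model $(Y,B,\GG)$ and a birational morphism $\pi\colon Y_\eta\to X_\eta$ with the following properties. The divisor $B_\eta$ is the sum of $\pi_*^{-1}\Delta_\eta$ and the exceptional curves, $\GG_\eta$ is the crepant pull-back of $\FF_\eta$, and $K_\GG$ is nef over $T$.
\end{theorem}

\begin{proof}
Choose a smooth projective threefold over the completion of $T$ whose generic fibre resolves $X_\eta$. Consider the fibre over $0$, together with the closures of $\Delta_\eta$, of the curves along which $\FF_\eta$ vanishes, and of the exceptional curves. We may assume that their union is an snc divisor. Theorem \ref{a_res} gives a smooth stack with an snc divisor $D$ and an lc distribution saturated in $T(-\log D)$. Shrink $T$ so that this pair is log smooth over $T\setminus0$.

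The reflections in a stabiliser fix components of $D$. Dividing by them replaces the equations of these components by powers. This gives smooth quasi-\'etale local covers of the coarse space, on which $t=x_1^{a_1}\cdots x_k^{a_k}$.

Make a base change $t=s^e$, with $e$ divisible by all the $a_i$, and let $Y$ be the normalisation. The substitution $x_i=y_i^{e/a_i}$, $s=y_1\cdots y_k$ gives charts of $Y$. They are unramified along the fibre because $s$ has order one there.

Taking powers and roots of the equations of $D$ does not change $T(-\log D)$. So the distribution $\GG$ on $Y$ that is saturated in the logarithmic tangent sheaf is lc. With $B$ as in the statement, $(Y,B,\GG)$ is a semistable model. On the generic fibre, $\GG$ and $\FF_\eta$ agree along non-exceptional curves, and exceptional curves have $\alpha(E,\GG)=0\le\alpha(E,\FF_\eta)$. Now apply Theorem \ref{t_mmp}.
\end{proof}

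\section{Properness}\label{s_proper}

\begin{theorem}\label{t_limit}
Let $T\ni0$ be a smooth curve, and let $(X_\eta,\Delta_\eta,\FF_\eta)$ be stable with $X_\eta$ normal. After a finite base change, it extends to a stable family near a point over $0$.
\end{theorem}

\begin{proof}
After a base change we can treat the components of $X_\eta$ separately. Take $(Y,B,\GG)$ from Theorem \ref{t_red}, with $T$ affine, and put $L=K_\GG$. Choose $n$ with $nL$ Cartier, and $m\ge6n$ with $K_{X_\eta}+\Delta_\eta+mK_{\FF_\eta}$ ample. Put $H=K_Y+B+mL$.

\step1{We make $H$ nef.}

An $H$-negative extremal ray is $(K_Y+B)$-negative. So it contains a curve with $(K_Y+B)\cdot C\ge-6$, and then $L\cdot C=0$. Contract or flip the ray by Theorem \ref{a_mmp}(1). The divisor $nL$ descends, so it stays nef and Cartier, and all $\alpha(E,\GG)$ are unchanged. The pairs $(Y,B+Y_t)$ stay lc.

On $Y_\eta$, the divisor $H$ is the sum of the pull-back of an ample divisor on $X_\eta$ and an effective exceptional divisor. So only $\pi$-exceptional curves are contracted there. After finitely many steps $H$ is nef, and $H_\eta$ is the pull-back of that ample divisor.

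\step2{The divisor $H$ is semi-ample.}

Let $E\le B$ be the closure of the remaining $\pi$-exceptional curves. By Theorem \ref{a_kollar}(2), $E\to T$ is flat with reduced fibres. For divisible $k$, the line bundle $\OO_E(kH)$ is nef, and trivial on the generic fibre. So it has degree zero on each component of each fibre. By semicontinuity it has a non-zero section on each connected component of $E_t$, so it is trivial on $E_t$. By cohomology and base change, $H|_E$ is semi-ample.

The lc centres of $(Y,B)$ are horizontal. Choose $E'\ge0$ with support $E$ such that $H-E'$ is ample on $Y_\eta$. Then
\[
H\sim_\QQ A+E'+D,
\]
where $A$ is ample and $D\ge0$ contains no lc centre. Put $B'=B+\epsilon(E'+D)$ with $\epsilon>0$ small. On a fixed log resolution, the coefficients of $B'$ that exceed $1$ belong to the lc places of $(Y,B)$ over $E$, and they are less than $2$. So the non-lc subscheme of $(Y,B')$ is the reduced divisor $E$. Moreover
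\[
2H-(K_Y+B')\sim_\QQ(1-\epsilon)H+mL+\epsilon A
\]
is ample. Theorem \ref{a_mmp}(2) shows that $H$ is semi-ample.

\step3{The ample model is the stable limit.}

Step 2 applies equally to $H+L$ and $H+2L$. They vanish on the same curves, so they define the same contraction $Y\to X$. Both $L$ and $K_Y+B$ are therefore pull-backs of $\QQ$-Cartier divisors on $X$. We obtain $(X,\Delta,\FF)$ with the given generic fibre, such that $\FF$ and all $(X,\Delta+X_t)$ are lc. By Theorem \ref{a_kollar}(1) and (2), $\Delta$ is flat with reduced fibres and (S1) holds. Conditions (S2), (S5) and (S6) hold by construction.

By Theorem \ref{a_kollar}(2), condition (S3) holds if $L$ is Cartier at a general point of each double curve of $X_t$. There $X$ is the quotient of $\CC^3$ by a cyclic group acting by $(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,z)$, and $t=xy$. A generator of the distribution kills $xy$, so it has the form
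\[
\partial=a(x\partial_x-y\partial_y)+c\,\partial_z.
\]
We may assume that the group acts on $\partial$ by a character. If the character were non-trivial, then $a,c\in(x,y)$ and the origin would be nilpotent. So $\partial$ descends and $L$ is Cartier there.

Finally, the cyclic covers $V$ of $X$ are normal and have no nilpotent points. By Lemma \ref{l_finite}(2), the normalisations of their fibres have none either. So $\partial$ is non-zero on each component of each fibre, and (S4) holds by Lemma \ref{l_nilp}.
\end{proof}

\section{The moduli stack}\label{s_stack}

\begin{theorem}\label{t_main}
The stack $\MM^{2,1}$ is a separated Deligne--Mumford stack, locally of finite type over $\CC$. Let $\OO$ be a discrete valuation ring essentially of finite type over $\CC$, with fraction field $K$. Then each normal stable foliated surface over $K$ extends to a stable family over a discrete valuation ring dominating $\OO$ in a finite extension of $K$.
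\end{theorem}

\begin{proof}
By Theorem \ref{t_rep}, the open substacks $\mathcal U_{N,n}$ are algebraic and locally of finite type, with separated diagonal of finite type. So is their directed union $\MM^{2,1}$. Properness of the diagonal can be tested on smooth curves, so it follows from Theorem \ref{t_sep}. The stabilisers are finite by Corollary \ref{c_aut}. In characteristic zero this makes the stack Deligne--Mumford.

Lift a transcendence basis of the residue field of $\OO$, and let $k\subset\OO$ be the field it generates over $\CC$. Then $\OO$ is the local ring of a closed point on a smooth curve over $k$. The field $\bar k$ is abstractly isomorphic to $\CC$, and stability of a family does not refer to the ground field. So Theorem \ref{t_limit} applies over $\bar k$. The resulting family is defined over a finite extension of $k$.
\end{proof}

\begin{theorem}\label{t_finite}
The stack $\MM^{2,1}_{N,v}$ is a separated Deligne--Mumford stack of finite type. Its coarse moduli space exists and is a separated algebraic space of finite type.
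\end{theorem}

\begin{proof}
The condition that $NL$ be Cartier is open. Where it holds, the volume is the intersection number $H^2$, which is locally constant. So $\MM^{2,1}_{N,v}$ is open in $\MM^{2,1}$. By Theorem \ref{t_bound} it lies in one $\mathcal U_{N,n}$, and it maps to a quasi-compact open substack of $\mathcal P$. By Theorem \ref{t_rep} it is of finite type. The last assertion is the Keel--Mori theorem \cite{KeM97}.
\end{proof}

\appendix

\section{Results from the literature}\label{s_app}

\begin{theorem}[{\cite{Sei68}; \cite[Theorem on p.~281]{MP13}}]\label{a_res}
Let $W$ be a smooth projective variety of dimension two or three, $D_W$ an snc divisor, and $\partial\ne0$ a rational vector field. There is a birational morphism $\mathcal W\to W$ from a smooth Deligne--Mumford stack with projective coarse space, with the following properties. The exceptional locus and the preimage of $D_W$ form an snc divisor $D$, and the saturation of $\partial$ in $T_{\mathcal W}(-\log D)$ is lc. In dimension two, $\mathcal W$ can be taken to be a smooth surface.
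\end{theorem}

\begin{theorem}[{Miyaoka; see \cite[Corollary 2.28]{Spi20}}]\label{a_bb}
Let $\GG$ be a rank one foliation on a normal projective surface. Let $H,D$ be nef $\mathbb R$-divisors with $H\cdot D=0$ and $K_\GG\cdot D<0$. Then a general point lies on an invariant rational curve $\ell$ with $H\cdot\ell=0$.
\end{theorem}

\begin{theorem}\label{a_mmp}
Let $Y\to T$ be a projective morphism from a normal variety, and let $B\ge0$ be a $\QQ$-divisor with $K_Y+B$ $\QQ$-Cartier.
\begin{enumerate}
\item \cite[Theorem 1.1]{Fuj11}, \cite{Sho96} Let $(Y,B)$ be lc. Each negative extremal ray contains a curve $C$ with $(K_Y+B)\cdot C\ge-2\dim Y$. The ray can be contracted, and Cartier divisors trivial on it descend to Cartier divisors. In dimension three, flips exist and terminate.
\item \cite[Theorem 13.1]{Fuj11} Let $H$ be a nef $\QQ$-Cartier divisor with $cH-(K_Y+B)$ ample for some $c>0$. If $H$ is semi-ample on the non-lc subscheme of $(Y,B)$, then $H$ is semi-ample. All positivity is over $T$.
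\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Kol23}]\label{a_kollar}
Let $X\to T$ be flat and projective. In (1) and (2), $T$ is a smooth curve, $X$ is deminormal, $\Delta$ is reduced and horizontal, and $K_X+\Delta$ is $\QQ$-Cartier.
\begin{enumerate}
\item (Definition--Theorem 2.3) All fibres $(X_t,\Delta_t)$ are slc if and only if all pairs $(X,\Delta+X_t)$ are slc.
\item (Proposition 2.79, Theorem 2.82) In that case each union of components of $\Delta$ is flat over $T$ with reduced fibres. A $\QQ$-Cartier Weil divisor which is Cartier at the codimension one points of the fibres defines a flat family of divisorial sheaves.
\item (Proposition 3.31) Suppose the fibres are $S_2$, and take finitely many mostly flat families of divisorial sheaves. The condition that their hull pull-backs be flat families of divisorial sheaves, and that specified ones be invertible, is represented by a locally closed partial decomposition of $T$.
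\item (Corollaries 10.42 and 4.45) Deminormality of the fibres is an open condition. For a family with $K_{X/T}+\Delta$ $\QQ$-Cartier, so is the condition that $(X_t,\Delta_t)$ be slc.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{a_bound}\leavevmode
\begin{enumerate}
\item \cite[Theorem 3.1]{EKL95} Let $H$ be a nef $\QQ$-divisor on a projective surface. If $H^2\ge4c^2$, and $H\cdot C\ge c$ for all curves through a very general point, then its Seshadri constant at a very general point is at least $c$.
\item \cite[Lemma 3.2]{HMX13} If $|P|$ is free and birational on a smooth projective surface $Y$, and $B$ is reduced, then $10P\cdot B\le4\vol(K_Y+B+10P)$.
\item \cite{Mac01} Antichains of monomial ideals in a polynomial ring are finite. By Noetherianity and Ramsey's theorem, every infinite sequence of monomial ideals therefore has an infinite non-increasing subsequence.
\item (Bogomolov--Sommese, \cite[Theorem 7.2]{GKKP11}) For a projective lc pair $(X,\Delta)$ with $\Delta$ reduced, a $\QQ$-Cartier divisorial subsheaf of $\Omega^{[1]}_X(\log\Delta)$ has Iitaka dimension at most one.
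\item \cite[Corollary 1.4]{Fuj16} There is a universal $m$ with the following property. If $(X,\Delta)$ is a projective slc surface, and $D$ is an ample Cartier divisor with $D-(K_X+\Delta)$ ample, then $mD$ is very ample.
\item (Grothendieck, \cite[Lemma 1.7.9]{HL10}) Given a bounded family of sheaves of dimension $d$, their quotients of pure dimension $d$ with slope bounded above form a bounded family.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{GKKP11}
\bibitem[Ale94]{Ale94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).
\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).
\bibitem[Bir21]{Bir21} C. Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.
\bibitem[Bru15]{Bru15} M. Brunella, \emph{Birational geometry of foliations}, Springer, 2015.
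\bibitem[CS25]{CS25} P. Cascini and C. Spicer, \emph{On the MMP for rank one foliations on threefolds}, Forum Math. Pi 13 (2025), e20.
\bibitem[CZ26]{CZ26} Y.-A. Chen and M. Zhu, \emph{Boundedness of polarized foliated surfaces}, arXiv:2607.28586.
\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).
\bibitem[Fil18]{Fil18} S. Filipazzi, \emph{Boundedness of log canonical surface generalized polarized pairs}, Taiwanese J. Math. 22 (2018).
\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).
\bibitem[Fuj16]{Fuj16} O. Fujino, \emph{Koll\'ar-type effective freeness for quasi-log canonical pairs}, Internat. J. Math. 27 (2016).
\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).
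\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[HMX13]{HMX13} C. Hacon, J. McKernan and C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).
\bibitem[KeM97]{KeM97} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997).
\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge, 1998.
\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge, 2013.
\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge, 2023.
\bibitem[Mac01]{Mac01} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[McQ05]{McQ05} M. McQuillan, \emph{Semi-stable reduction of foliations}, IH\'ES preprint, 2005.
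\bibitem[MP13]{MP13} M. McQuillan and D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. 95 (2013), 279--319.
\bibitem[Sei66]{Sei66} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966).
\bibitem[Sei67]{Sei67} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).
\bibitem[Sei68]{Sei68} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968).
\bibitem[Sho96]{Sho96} V. V. Shokurov, \emph{3-fold log models}, J. Math. Sci. 81 (1996).
\bibitem[Spi20]{Spi20} C. Spicer, \emph{Higher-dimensional foliated Mori theory}, Compos. Math. 156 (2020).
\bibitem[SSV25]{SSV} C. Spicer, R. Svaldi and S. Velazquez, \emph{On moduli of foliated surfaces}, arXiv preprint, November 2025.
\bibitem[Sta]{Stacks} \emph{The Stacks Project}, chapters ``Quot and Hilbert Spaces'' and ``Moduli Stacks''.
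\end{thebibliography}

\end{document}
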